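# Problem of Metrizability without the Conformal Hypothesis for the Dynamical Systems Accepting the Normal Shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** The problem of metrizability is studied without assuming that the new metric is conformal to the initial one. On every conformally parabolic Finsler manifold, including $\mathbb R^n$ and all closed manifolds, a weakly normal system whose trajectories do not depend on the initial speed is shown to be locally conformally metrizable, and its force field is found explicitly. In a layer of $\mathbb R^n$ this statement fails. All systems accepting the normal shift on Finsler manifolds of dimension $n\ge3$ are also found.

## 1. Introduction.

Dynamical systems accepting the normal shift were introduced by Boldin and Sharipov [1]. They are Newtonian systems
$$
\dot x=\mathbf v,\qquad \nabla_t\mathbf v=\mathbf F(x,\mathbf v)\tag{1.1}
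$$
which can move any hypersurface, for a suitable choice of the initial speed, so that it stays orthogonal to the trajectories. The geodesic flow is the model example. In [2] Sharipov found all such systems in $\mathbb R^n$ whose trajectories are the geodesics of a conformally Euclidean metric. With $v=|\mathbf v|$ and $N=\mathbf v/v$, their force fields are
$$
\mathbf F=v^2\bigl(2\,df(N)\,N-\nabla f\bigr)+e^{f}H(ve^{-f})\,N,\tag{1.2}
$$
where $f=f(x)$ and $H$ are arbitrary functions. In [3] he solved the same problem for conformal metrics on a Riemannian manifold.

Later he showed [4], [5] that on a Riemannian manifold of dimension $n\ge3$ every system accepting the normal shift is given locally by
$$
F_k=\frac{h(W)}{W_v}\,N_k-\frac{v}{W_v}\bigl(2N^i\,\partial_iW\,N_k-\partial_kW\bigr),\qquad W=W(x,v),\quad W_v\ne0.\tag{1.3}
$$
This formula does not exhaust the case $n=2$ [6]. Nor does it exhaust, for $n\geq3$, the wider class of weakly normal systems [7]. For Finsler manifolds the normality equations were derived in [4, Chapter VIII], and the search for an analog of (1.3) is recorded as open in [5] and [8]. We have not found a solution in the later literature.

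In [2] and [3] the new metric is required from the start to be conformal to the old one. But the trajectories could also be the geodesics of a metric with a different notion of orthogonality. This leads to a wider question.

**Problem of metrizability.** *Find the systems accepting the normal shift, or only weakly normal, whose trajectories are the geodesics of some Riemannian metric, Finsler metric or affine connection, with no relation to the initial metric assumed.*

We solve this problem in all dimensions $n\ge2$ for conformally parabolic manifolds, a class which contains $\mathbb R^n$ and all closed manifolds. The answer is (1.2), even if the initial metric is Finslerian and the trajectories are only assumed to be independent of the initial speed (Theorem 3). No growth condition is imposed on the force.

The result is a global one: in a layer of $\mathbb R^n$ there are Finsler metrizable weakly normal systems not of the form (1.2) (Theorem 2). For simply connected Riemannian surfaces we get an exact criterion. On the way we prove that (1.3) is the general solution in Finsler geometry for $n\geq 3$ (Theorem 1).

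A classical predecessor of these questions is Kasner's converse of the theorem of Thomson and Tait [10]. It characterizes conformal geodesics in three-dimensional space by the orthogonality property.

## 2. Normality conditions in a Finsler manifold.

Let $M$ be a connected manifold of dimension $n\ge2$ with a strongly convex, not necessarily reversible, Finsler metric $L(x,\xi)$. We use the standard facts of Finsler geometry from [13]. Force fields are defined and smooth for all $\mathbf v\ne0$. The force in (1.1) is the difference between the acceleration of the system and that of the geodesic spray. Indices are raised and lowered by the fundamental tensor $g_{ij}(x,\mathbf v)$, and this also defines $\nabla f$ in (1.2).

Write $\mathbf v=vN$, where $L(x,N)=1$ and $v=e^s$. The phase space becomes $SM\times\mathbb R$, where $SM$ is the bundle of indicatrices. The Hilbert form $\theta=L_{\xi^i}dx^i=N_i\,dx^i$ is a contact form on $SM$, and its Reeb field $R$ generates the geodesic flow. A vector $w\in T_xM$ is *orthogonal* to $N$ if $\theta_N(w)=0$. Such vectors are identified with the vertical vectors of $SM$ at $N$. We write $d'$ for the differential at fixed $s$, and $\mathcal L$ for the Lie derivative.

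The vector field of the system (1.1) is
$$
Z=v\,(X+b\,\partial_s),\qquad X=R+V,\qquad \mathbf F=v^2(bN+V).\tag{2.1}
$$
Here $b$ is a function and $V$ is vertical; both may depend on $s$. Put
$$
\kappa=i_Xd\theta=L_{\xi\xi}(V,\cdot),\qquad \beta=b\,\theta-\kappa,\qquad \alpha=e^{-s}\theta,\qquad \eta=ds-\beta .\tag{2.2}
$$
The forms $\kappa$ and $\beta$ contain only the differentials $dx^i$, and $\beta(X)=b$. Direct substitution gives
$$
\alpha(Z)=1,\qquad \eta(Z)=0,\qquad \mathcal L_Z\alpha=i_Zd\alpha=\eta,\tag{2.3}
$$
$$
F_k=v^2(2b\,N_k-\beta_k).\tag{2.4}
$$
The next two definitions are those of [4].

**Definition 1.** The system *accepts the normal shift* if the following holds for every hypersurface $S$ with a field of unit normals $N$, every $p\in S$ and every $\nu_0>0$. Near $p$ there is a function $\nu$ on $S$, with $\nu(p)=\nu_0$, such that the shift with initial velocity $\nu N$ keeps $S$ orthogonal to the trajectories for small $t$.

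**Definition 2.** The system is *weakly normal* if $\mathcal L_Z^2\alpha$ is at every point a linear combination of $\alpha$ and $\mathcal L_Z\alpha$.

Definition 2 says that, along each trajectory, the deviation functions $\alpha(\tau)$ of all variation vectors $\tau$ satisfy one linear equation of the second order. In the Riemannian case it is equivalent to admitting the normal blow-up of points [7, Theorem 1.3]. Both definitions depend only on the conformal class of $L$.

By (2.3), weak normality means that $i_Zd\eta$ is a multiple of $\eta$. Since $d\eta=-d'\beta-ds\wedge\beta_s$ and $\beta_s(X)=b_s$, this is the equation
$$
i_Xd'\beta=b_s\beta-b\,\beta_s.\tag{2.5}
$$
Extend $b$ to all $\xi\neq0$ with homogeneity of degree one, keeping $s$ fixed. Evaluating (2.5) on a vertical vector $U$ gives $U(\beta_i)N^i=0$. Together with $\beta_iN^i=b$, this yields
$$
\beta=b_{\xi^i}dx^i,\qquad d'\beta(U,\cdot)=b_{\xi\xi}(U,\cdot),\qquad d\theta(U,\cdot)=L_{\xi\xi}(U,\cdot).\tag{2.6}
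$$
So a weakly normal system is determined by the single function $b$. This is the Finsler form of the scalar ansatz of [4].

Let $\Lambda\subset SM\times\mathbb R$ be the set of initial data of a shift. The shift is normal exactly when $\alpha$ vanishes on the images of $\Lambda$ under the flow of $Z$. For a weakly normal system, the pullbacks of $\alpha$ and $\eta$ by the flow satisfy a linear system of ordinary differential equations. The shift is therefore normal if $\eta|_\Lambda=0$. For $n=2$ this is an ordinary differential equation for $\nu$, so every weakly normal system on a surface accepts the normal shift.

Conversely, let the system accept the normal shift. Then $\alpha$, $\eta$, $\mathcal L_Z\eta$ and $d\eta$ vanish on each $\Lambda$ provided by Definition 1. The space $D=\ker\alpha\cap\ker\eta$ projects isomorphically onto $\ker\theta\subset T(SM)$, so $d\theta$ is a symplectic form on $D$.

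As the 2-jet of $S$ varies, the tangent space of $\Lambda$ runs through all Lagrangian subspaces of $D$ transversal to the vertical. These are dense among all Lagrangian subspaces. Hence $\mathcal L_Z\eta$ vanishes on $D$, which is weak normality. Also, $d\theta(w,w')=0$ implies $d\eta(w,w')=0$ on $D$. Therefore
$$
d\eta|_D=-u\,d\theta|_D\tag{2.7}
$$
for some function $u$.

## 3. Systems accepting the normal shift for $n\ge3$.

We say that a function on an indicatrix is *affine* if it equals $c+\psi(N)$ for a number $c$ and a covector $\psi$. The Riemannian case of the next lemma is in [5].

**Lemma 1.** *Let $b_{\xi\xi}=uL_{\xi\xi}$ on $T_xM\setminus0$. If $n\ge3$, then $u$ is constant. If $u$ is constant, then $b=u+\psi(N)$ on the indicatrix, for any $n\geq2$.*

*Proof.* The symmetry of third derivatives gives $u_{\xi^k}L_{\xi^i\xi^j}=u_{\xi^j}L_{\xi^i\xi^k}$. Where $u_\xi\ne0$, this forces the rank of $L_{\xi\xi}$, which is $n-1$, to be at most one. If $u$ is constant, then $b-uL$ is homogeneous with zero Hessian, so it is linear. ∎

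Let $n\ge3$ and let the system accept the normal shift. Insert a vertical vector into (2.7). By (2.6) we get $b_{\xi\xi}=uL_{\xi\xi}$. Lemma 1 gives $u=u(x,s)$ and $\beta=\psi+u\theta$, where $\psi=\psi_i(x,s)dx^i$. Thus
$$
\eta=\sigma-u\,\theta,\qquad \sigma=ds-\psi,
$$
and $\sigma$ is a form on $M\times\mathbb R$.

Now (2.7) says that $d\sigma$ vanishes on $\ker\sigma\cap\ker\theta_N$ for every $N$. The hyperplanes $\ker\theta_N$ run through all hyperplanes of $T_xM$. Since $n\ge3$, any two vectors lie in one of them. So $d\sigma$ vanishes on $\ker\sigma$, and the Frobenius theorem gives locally $\sigma=dW/W_s$ with $W_s\neq0$. Putting $h=ue^sW_s$, a function of $(x,s)$, we obtain
$$
W_s\,\eta=dW-h\,\alpha.\tag{3.1}
$$
By (2.3),
$$
Z(W)=h,\qquad i_Zd(W_s\eta)=dh-Z(h)\,\alpha-h\,\eta.\tag{3.2}
$$
Weak normality now shows that $dh$ lies in the span of $dW$ and $\theta_N$ for every $N$. Taking two independent covectors $\theta_N$, we get $dh\wedge dW=0$. So locally $h=h(W)$. Equation (3.1) gives
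$$
b=\frac{h(W)e^{-s}-N^i\partial_iW}{W_s},\qquad \beta=\frac{h(W)e^{-s}\theta-d'W}{W_s}.
$$
Since $W_s=vW_v$, substitution into (2.4) yields (1.3).

Conversely, let $n\ge2$ and let $\mathbf F$ be given by (1.3). Then (3.1) holds with $h=h(W)$. The second expression in (3.2) equals $(h'W_s-h)\eta$, so the system is weakly normal. On a hypersurface $S$ define $\nu$ by $W(x,\nu)=W(p,\nu_0)$. Then $\eta|_\Lambda=0$ by (3.1), and the shift is normal. We have proved the following theorem.

**Theorem 1.** *A system on a Finsler manifold of dimension $n\ge3$ accepts the normal shift if and only if, near each point $(x,v)\in M\times(0,\infty)$, its force field has the form (1.3) with $v=L(x,\mathbf v)$ and $N_k=L_{\xi^k}(x,\mathbf v)$. For $n=2$ this form is sufficient.*

For $h=0$ the sufficiency is an instance of the normality of modified Hamiltonian systems, proved in [9].

## 4. Trajectories independent of the speed.

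**Definition 3.** A system is *projective* if its trajectories, as oriented unparametrized curves, depend only on the initial point and the initial direction.

Equivalently, $X$ does not depend on $s$. A system whose oriented trajectories are the geodesics of a Finsler metric or of an affine connection is projective.

Let the system be weakly normal and projective. Then $\kappa_s=0$, that is, $\beta_s=b_s\theta$. By (2.6), $b_s$ is constant on each indicatrix. So
$$
b=b_0(x,N)+u(x,s),\qquad \beta=\beta_0+u\theta,\qquad \kappa=b_0\theta-\beta_0 .
$$
Any function of $x$ may be moved between $b_0$ and $u$. Equation (2.5) becomes
$$
i_Xd\beta_0+X(u)\,\theta-d'u+(u+u_s)\,\kappa=0.\tag{4.1}
$$

**Lemma 2.** *If $b_0$ is affine on every indicatrix, then the force field has the form (1.2) on the universal cover of $M$.*

*Proof.* We may take $b_0=\psi(N)$ and $\beta_0=\psi$, where $\psi$ is a 1-form on $M$. Put $\rho=d'u+(u+u_s)\psi$. Then (4.1) gives
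$$
d\psi(N,w)=\rho(w)\quad\text{whenever}\quad\theta_N(w)=0.
$$
Fix $w\ne0$ and project the unit ball of $T_xM$ to $T_xM/\mathbb Rw$. The vectors $N$ with $\theta_N(w)=0$ cover the boundary of the image, which surrounds the origin. The linear function $d\psi(\cdot,w)$ is constant on this boundary, so it is zero. Hence $d\psi=0$ and $\rho=0$.

On the universal cover $\psi=df$. The equation $\rho=0$ reads $d'(e^su)+(e^su)_s\,df=0$, so $e^su=K(s-f)$ for a function $K$ of one variable. Formula (2.4) now gives (1.2), with $H(a)=aK(\ln a)$. ∎

**Lemma 3.** *Either $b_0$ is affine on every indicatrix, or $b_0$ can be chosen so that $u=-Ce^{-s}$ with a constant $C$, and*
$$
i_Xd\theta=b_0\theta-\beta_0,\qquad i_Xd\beta_0=0.\tag{4.2}
$$

*Proof.* Put $z=e^su_s$. Differentiate (4.1) with respect to $s$ and evaluate on $w\in\ker\theta_N$. We get $d'z(w)+z_s\beta_0(w)=0$. This means that
$$
d'z(N)+z_s\,b_0(x,N)\ \text{ is constant on each indicatrix.}\tag{4.3}
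$$
Let $c(x)+\psi(N)$ be the least squares approximation of $b_0$ by affine functions, with respect to a smooth positive measure on the indicatrices. Then $\psi$ is a smooth 1-form on $M$. Applying the same linear projection to (4.3) gives $d'z+z_s\psi=0$.

So $z$ is constant on the curves in $M\times\mathbb R$ along which $ds=\psi$. Since $M$ is connected, the functions $z(x,\cdot)$ are all translates of each other. If they are not constant, then over each $x$ there is an $s$ with $z_s\ne0$, and (4.3) shows that $b_0$ is affine. Otherwise $z$ is a constant $C$. We can then take $u=-Ce^{-s}$, and (4.1) reduces to (4.2). ∎

In the second case, the force is homogeneous of degree two in $\mathbf v$, apart from the friction term $-C\mathbf v$.

## 5. Force fields homogeneous of degree two.

In this section we study (4.2) on $SM$ and omit the index $0$. Put $m=n-1$ and $\mu=\theta\wedge(d\theta)^m$. Divergences and integrals refer to the volume $\mu$.

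**Definition 4.** The manifold $(M,L)$ is *conformally parabolic* if, for every compact set $K\subset M$ and every $\varepsilon>0$, there is a smooth compactly supported function $\chi\ge0$ on $M$ with $\chi|_K=1$ and
$$
\int_{SM}\|d\chi\|^n\mu<\varepsilon,\qquad \|d\chi\|(x)=\max_{N\in S_xM}|d\chi(N)|.
$$

The integral is conformally invariant, and for Riemannian metrics this is the notion studied in [11]. Closed manifolds are parabolic. So are $\mathbb R^n$ with any Minkowski norm and all complete Riemannian manifolds whose balls of radius $T$ about a fixed point have volume $O(T^n)$. Indeed, a smoothed cutoff linear in the logarithm of the distance between radii $T$ and $T^2$ gives the integral $O((\ln T)^{1-n})$.

### Evolution of the Hessian.

Let $r_1\ge\dots\ge r_m$ be the eigenvalues of $b_{\xi\xi}$ with respect to $L_{\xi\xi}$ on the vertical space. They are continuous functions on $SM$. For a real constant $\lambda$ put
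$$
\Omega=d\beta-\lambda\,d\theta,\qquad \Delta(\lambda)=\prod_i(r_i-\lambda).
$$
The vertical space is isotropic for both $d\beta$ and $d\theta$. Computing the Pfaffian on $\ker\theta$ by means of (2.6), we get
$$
\theta\wedge\Omega^m=\Delta\,\mu,\qquad -m\,\theta\wedge\Omega^{m-1}\wedge d\theta=\Delta_\lambda\,\mu.
$$
By (4.2) we have $\mathcal L_X\theta=\kappa$, $i_X\Omega=-\lambda\kappa$ and
$$
\mathcal L_X\Omega=-\lambda\bigl(db\wedge\theta+(b-\lambda)\,d\theta-\Omega\bigr).
$$
The top degree form $\kappa\wedge\Omega^m$ is zero, because its contraction with $X$ is zero. Taking the Lie derivative of $\Delta\mu$, we find
$$
X\Delta+\Delta\operatorname{div}X=m\lambda\Delta+\lambda(b-\lambda)\Delta_\lambda.\tag{5.1}
$$
The coefficients of $\lambda^m$ determine $\operatorname{div}X$.

Next, let $\lambda(\tau)$ solve $\dot\lambda=\lambda(\lambda-b)$ along an orbit of $X$. By (5.1), the function $\Delta(\lambda(\tau))$ satisfies $\dot\Delta=(m\lambda-\operatorname{div}X)\Delta$. So the local flow of this Riccati equation carries the roots of $\Delta$ to roots, preserving their order and multiplicities. Each $r_i$ is therefore smooth along orbits, and
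$$
\operatorname{div}X=mb-\sum_i r_i,\qquad Xr_i=r_i(r_i-b).\tag{5.2}
$$
In particular, each $r_i$ and each difference $r_i-r_j$ keeps its sign, or stays zero, along an orbit.

Suppose that $\Phi$ is continuous and has a continuous derivative $X\Phi$ along orbits. Put $\operatorname{div}(\Phi X)=X\Phi+\Phi\operatorname{div}X$. The integral of the compactly supported form $\chi^n\Phi\mu$ is invariant under pullback by the flow. Differentiating it gives
$$
\int\chi^n\operatorname{div}(\Phi X)\,\mu=-n\int\chi^{n-1}d\chi(N)\,\Phi\,\mu.\tag{5.3}
$$
We shall use (5.3) as in the test function method for Liouville theorems [12]. The main point is the choice of $\Phi$.

### The case $n\ge3$.

Put $\delta=r_1-r_m$ and
$$
\Phi=\delta^{1/2}\max(r_1,0)^{m-1/2}.
$$
On each orbit $\Phi$ is either positive or identically zero. From (5.2) we have $X\delta=(r_1+r_m-b)\delta$, and hence
$$
X\Phi=\Phi\,\bigl(mr_1+\tfrac12r_m-mb\bigr).
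$$
This function is continuous. The terms with $b$ cancel in the divergence. Since $mr_1-\sum r_i\ge\delta$, we get
$$
\operatorname{div}(\Phi X)=\Phi\Bigl(mr_1+\tfrac12r_m-\sum_i r_i\Bigr)\ge\tfrac12\,\Phi\,(\delta+r_1)\ge\tfrac12\,\Phi^{n/(n-1)}.
$$
The last step uses $\Phi^{1/m}\le\max(\delta,r_1)$ at the points where $\Phi>0$. By (5.3) and Hölder's inequality,
$$
\int\chi^n\Phi^{n/(n-1)}\mu\le(2n)^n\int\|d\chi\|^n\mu .
$$
On a conformally parabolic manifold this forces $\Phi=0$.

For $\Psi=\delta^{1/2}\max(-r_m,0)^{m-1/2}$ the same calculation gives
$$
\operatorname{div}(\Psi X)=\Psi\Bigl(mr_m+\tfrac12r_1-\sum_i r_i\Bigr)\le-\tfrac12\Psi\,(\delta-r_m)\le-\tfrac12\Psi^{n/(n-1)}.
$$
So $\Psi=0$ as well. If $\delta>0$ at some point, then $r_1>0$ or $r_m<0$ there. Therefore $\delta=0$ everywhere, and $b$ is affine on every indicatrix by Lemma 1.

### The case $n=2$.

There is a single eigenvalue $r$. In analogy with Boltzmann's $H$-function, take $\Phi=r\ln|r|$, with $\Phi=0$ where $r=0$. By (5.2), $X\Phi$ is continuous and
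$$
\operatorname{div}(\Phi X)=r(r-b).\tag{5.4}
$$
In local coordinates put $e=(\cos\varphi,\sin\varphi)$. Let $\ell(\varphi)$ and $B(\varphi)$ be the values at $e$ of the homogeneous functions $L$ and $b$. On the indicatrix,
$$
N=\frac e\ell,\qquad b=\frac B\ell,\qquad r=\frac{B+B''}{\ell+\ell''},\qquad |\mu|=\ell(\ell+\ell'')\,d\varphi\,dx^1dx^2.
$$
Denote by $\langle\cdot\rangle$ the average over the indicatrix with weight $\ell(\ell+\ell'')$. Put $\bar r=\langle r\rangle$ and $\varrho=\langle(r-\bar r)^2\rangle^{1/2}$. Since $e+e''=0$, integration by parts gives
$$
\langle N\rangle=\langle rN\rangle=0.\tag{5.5}
$$

The symmetric form $Q(B_1,B_2)=\int B_1(B_2+B_2'')\,d\varphi$ has exactly one positive direction, as Fourier series show. We have $Q(\ell,\ell)>0$ and $Q(\ell,B-\bar r\ell)=0$. Hence $Q(B-\bar r\ell,B-\bar r\ell)\le0$, which is Minkowski's inequality for mixed areas. It says that $\langle rb\rangle\le\bar r^2$, so
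$$
\langle r(r-b)\rangle\ge\varrho^2.\tag{5.6}
$$

We also claim that, with an absolute constant $C_1$,
$$
|\langle d\chi(N)\,r\ln|r|\rangle|\le C_1\|d\chi\|\,\varrho.\tag{5.7}
$$
By (5.5), adding a linear combination of $1$ and $r$ to $r\ln|r|$ does not change the left side. So that side vanishes if $\varrho=0$, and it is positively homogeneous of degree one in $r$. We may thus assume $\varrho=1$.

If $|\bar r|\le1$, then $\langle|r\ln|r||\rangle\le\langle1+r^2\rangle\le3$. If $|\bar r|>1$, write $r=\bar r(1+y)$, so that $\langle y^2\rangle=\bar r^{-2}$. Up to a linear combination of $1$ and $r$, the function $r\ln|r|$ equals $\bar rE(y)$, where
$$
E(y)=(1+y)\ln|1+y|-y.
$$
There is a constant $C_0$ with $|E(y)|\le C_0y^2$ on the whole real line. Hence $\langle|\bar rE(y)|\rangle\le C_0$, and (5.7) follows.

Combining (5.3), (5.4), (5.6), (5.7) and the Cauchy–Schwarz inequality, we get
$$
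\int\chi^2\varrho^2\mu\le4C_1^2\int\|d\chi\|^2\mu.
$$
On a conformally parabolic surface $\varrho=0$, so $r$ is constant on each indicatrix and Lemma 1 applies. The two cases together give the following result.

**Lemma 4.** *On a conformally parabolic Finsler manifold, every solution of (4.2) is affine on each indicatrix.*

### Geodesics of an affine connection.

Now let $L$ be Riemannian, with no global assumption on $M$. Denote by $\tilde\nabla$ the gradient on the unit sphere. Then $V=-\tilde\nabla b$ is the curvature vector of the trajectory. At the center of normal coordinates, the equation $i_Xd\beta=0$ reads
$$
\bigl(N^jb_{x^j\xi^i}-b_{x^i}\bigr)w^i=b_{\xi\xi}(\tilde\nabla b,w)=\tfrac12\,w\bigl(b^2+|\tilde\nabla b|^2\bigr),\qquad w\perp N.\tag{5.8}
$$

**Lemma 5.** *If $L$ is Riemannian and the trajectories are geodesics of an affine connection, then every solution of (4.2) is affine on each unit sphere.*

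*Proof.* Let $T$ be the difference between the given connection and the Levi-Civita connection. Then $\tilde\nabla b$ is the component of $T(N,N)$ orthogonal to $N$. It follows that $b(N)+b(-N)=2c(x)$.

On a great circle $N=\zeta e^{i\varphi}+\bar\zeta e^{-i\varphi}$ we have $b_\varphi=g(T(N,N),N_\varphi)$. So $b-c$ contains only the harmonics $\pm1$ and $\pm3$. The coefficient of $e^{3i\varphi}$ in $b$ is $a/3$, where $a=g(T(\zeta,\zeta),\zeta)$ is computed by complex multilinear extension.

Take $w=N_\varphi$ in (5.8). The metric is Euclidean to first order at the center, so the functions $b_{x^j}$ have degree at most $3$ in $\varphi$. The left side therefore has degree at most $4$. On the right,
$$
|\tilde\nabla b|^2=|T(N,N)|^2-g(T(N,N),N)^2,
$$
so the coefficient of $e^{6i\varphi}$ is $3i(\tfrac19-1)a^2$. Thus $a=0$, and $b+b_{\varphi\varphi}=c$ on every great circle. This means $b_{\xi\xi}=cL_{\xi\xi}$, and Lemma 1 applies. ∎

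## 6. An example in a layer.

Let $L$ be the Euclidean metric of $\mathbb R^n$, $n\ge2$. We look for $b=b(x^1,\varphi)$, where $\varphi$ is the angle between $N$ and the first axis. By axial symmetry, (5.8) reduces to one equation:
$$
\cos\varphi\;b_{x^1\varphi}+\sin\varphi\;b_{x^1}=(b+b_{\varphi\varphi})\,b_\varphi.\tag{6.1}
$$
The support function $b=1$ of the unit ball is a solution. We shall deform one cap of this ball.

Suppose that the boundary of a convex body in the space of covectors $(p_1,p')$ is locally $p_1=G(x^1,q)$, with $q=|p'|$ and $G_{qq}<0$, the body lying below this graph. Its support function is $b=G\cos\varphi+q\sin\varphi$, where $\tan\varphi=-G_q$. Therefore
$$
b_\varphi=(q+GG_q)\cos\varphi,\qquad b_{x^1}=G_{x^1}\cos\varphi,\qquad (b+b_{\varphi\varphi})\cos\varphi=q_\varphi .
$$
The left side of (6.1) is $\cos^2\varphi\,(b_{x^1}/\cos\varphi)_\varphi=\cos^2\varphi\;G_{x^1q}\,q_\varphi$. The right side is $(q+GG_q)\,q_\varphi$. So (6.1) holds if $P=G_q$ satisfies
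$$
\partial_{x^1}P=(1+P^2)(q+GP),\qquad G=\frac{\sqrt3}2-\int_q^{1/2}P\,dq,\qquad |q|\le\tfrac12.\tag{6.2}
$$

Equation (6.2) is an ordinary differential equation with polynomial right side in the Banach space of odd $C^1$ functions on $[-\frac12,\frac12]$. The unit ball corresponds to the stationary solution $P^0=-q/\sqrt{1-q^2}$. Choose smooth odd initial data $P(0,q)$ with negative derivative, equal to $P^0$ for $|q|\ge\frac14$ but not everywhere. A solution exists for $|x^1|<\varepsilon$, and $P_q<0$ if $\varepsilon$ is small.

This solution is smooth. Indeed, (6.2) is locally solvable in each $C^k$, and $\partial_q^kP$ satisfies a linear equation whose coefficients involve only $q$, $G$ and lower derivatives of $P$. By induction, the $C^k$ solution exists on the same interval.

For $q\ge\frac14$, the right side of (6.2) depends only on the values of $P$ on $[\frac14,\frac12]$. By uniqueness, $P=P^0$ and $G=\sqrt{1-q^2}$ there for all $x^1$.

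Now replace the cap $p_1=\sqrt{1-|p'|^2}$, $|p'|\le\frac12$, of the unit sphere by $p_1=G(x^1,|p'|)$. Since $G$ is smooth and even in $q$, with $G_{qq}<0$ and $G\ge\sqrt3/2$, we get a smooth family of positively curved convex hypersurfaces enclosing the origin. Their support function $b$ is a Finsler metric and satisfies (6.1) in all directions.

By (2.5), the force field $\mathbf F=v^2(bN-\tilde\nabla b)$ is weakly normal. The form $\beta$ is the Hilbert form of the metric $b$, so $i_Xd\beta=0$ says that the trajectories are its geodesics.

For a force field (1.2), the function $b$ is affine on each unit sphere, and a positive affine function is the support function of a ball. Our body at $x^1=0$ is not a ball, since its boundary shares an open piece with the unit sphere without being equal to it. This proves the following theorem.

**Theorem 2.** *For every $n\ge2$, some Euclidean layer $|x^1|<\varepsilon$ in $\mathbb R^n$ carries a weakly normal system whose trajectories are the geodesics of a smooth strongly convex Finsler metric, and whose force field is not of the form (1.2). For $n=2$ this system accepts the normal shift.*

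## 7. Problem of metrizability.

Consider a weakly normal projective system. By Lemma 2, it has the form (1.2) on the universal cover as soon as $b_0$ is affine on the indicatrices. By Lemma 3, either this is so or (4.2) holds. In the latter case Lemmas 4 and 5 show that $b_0$ is affine under their respective hypotheses. If $n\ge3$ and the system accepts the normal shift, $b_0$ is affine by Section 3.

Conversely, (1.2) is the case $W=ve^{-f}$, $h=H$ of (1.3), so it accepts the normal shift by Theorem 1. For this force $\kappa=df(N)\theta-df$, whence $i_Xd(e^{-f}\theta)=0$. The trajectories are thus the geodesics of $e^{-f}L$.

It remains to see when $f$ is single-valued. Let $M$ be closed, and let the trajectories be the geodesics of a Finsler metric $L_1$ on $M$. Under the radial identification of the unit bundles, $X$ is a positive multiple of the geodesic field of $L_1$. So $X$ preserves a smooth volume $e^\omega\mu$ on $SM$, with $\omega$ bounded.

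On the cover, $e^fX$ is the Reeb field of $e^{-f}\theta$, so $X$ also preserves $e^{-(n-1)f}\mu$. Hence $\omega+(n-1)f$ is constant on lifted trajectories. By the Hopf–Rinow theorem for $L_1$, any two points of the cover are joined by such a trajectory. Thus $f$ is bounded, the closed form $df$ has no periods, and $f$ descends to $M$.

We collect these conclusions in the main theorem.

**Theorem 3.** *Let $(M,L)$ be a connected Finsler manifold of dimension $n\ge2$. Consider a weakly normal system on $M$ whose trajectories do not depend on the initial speed. Suppose that one of the following conditions holds:*

*(a) $M$ is conformally parabolic;*

*(b) $L$ is Riemannian and the trajectories are geodesics of an affine connection;*

*(c) $n\ge3$ and the system accepts the normal shift.*

*Then there are a smooth function $f$ on the universal cover of $M$ and a smooth function $H$ on $(0,\infty)$ such that*
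$$
\mathbf F=v^2\bigl(2\,df(N)\,N-\nabla f\bigr)+e^{f}H(ve^{-f})\,N .
$$
*Conversely, every such system accepts the normal shift, and its trajectories are the geodesics of $e^{-f}L$. If $M$ is closed and the trajectories are the geodesics of some Finsler metric on $M$, then $f$ is single-valued on $M$.*

For Riemannian $L$, case (c) can also be deduced from Sharipov's formula (1.3). Cases (a) and (b) cannot, since they include $n=2$ and assume only weak normality.

**Corollary 1.** *In Euclidean $\mathbb R^n$, $n\ge2$, the force fields (1.2) are exactly the weakly normal force fields whose trajectories do not depend on the initial speed.*

By the uniformization theorem, a simply connected Riemannian surface is conformal to the sphere, the plane or a strip. The first two are conformally parabolic, and the third carries the example of Theorem 2. By Theorem 3(b), the trajectories of that example are not the geodesics of any Riemannian metric. Since Definition 1 is conformally invariant, we obtain an exact criterion.

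**Corollary 2.** *A simply connected Riemannian surface carries a system which accepts the normal shift and is metrizable by a Finsler metric, but by no conformal Riemannian metric, if and only if the surface is conformally equivalent to the disk.*

The hypothesis on the trajectories in Theorem 3 cannot be dropped: the examples of [7] are weakly normal in all of $\mathbb R^n$ and do not even have the form (1.3). Weakly normal systems whose trajectories depend on the speed are not classified here, apart from those covered by Theorem 1.
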